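\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{lemmaA}{Lemma A}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[A Calibration for the Helfrich Energy]{A Calibration for the Helfrich Energy and Minimizers of the Euler-Helfrich Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp lower bound for the Helfrich energy of embedded surfaces with boundary, valid for every genus and without a bound on the area. It shows that a class of graphs solving the reduced membrane equation are absolute minimizers, and it gives the least energy needed to span a circle of any radius.

When the boundary is a free elastic curve and the saddle-splay modulus vanishes, we show that the axially symmetric disc conjectured by Palmer and P\'ampano is the unique absolute minimizer, in an explicit range of the parameters. For nonzero modulus we give counterexamples to their conjecture.
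\\

\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich Energy, Calibration, Reduced Membrane Equation, Energy Minimization.

\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A04, 53A05.
\end{abstract}

\section{Introduction}

A lipid bilayer with an edge can be modeled by an embedded surface which resists bending and whose boundary is an elastic rod. The surface carries Helfrich's energy (\cite{Helfrich}), which penalizes the deviation of the mean curvature from a value fixed by the spontaneous curvature $c_o$, and the edge carries Euler's bending energy and a line tension (\cite{BMF}). The sum is the \emph{Euler-Helfrich energy} of Palmer and P\'ampano, \cite{PP1}, \cite{PP2}. This paper is concerned with its absolute minimizers.

If the saddle-splay modulus $b$ vanishes and $c_o$ is small, spherical caps minimize the two parts of the energy simultaneously, \cite{PP1}. By the recent solution of the spherical cap conjecture (\cite{Espinar}, \cite{MN}), no other disc does so. For larger $c_o$ these caps do not exist. It was found in \cite{PP2} that the remaining axially symmetric critical discs satisfy the \emph{reduced membrane equation}
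\begin{equation}\label{RME}
H+c_o=-\frac{\nu_3}{z}\,,
\end{equation}
and, on numerical evidence, some of them were conjectured to be minimizers (Table 2 of \cite{PP2}). Later work described the solutions of \eqref{RME} (\cite{LPP}), their bifurcations (\cite{PP3}), their second variation (\cite{PP4}) and their relation to renormalized area (\cite{PP5}). There are also existence theories for related boundary value problems among varifolds, graphs and surfaces of revolution, \cite{Eichmann}, \cite{DGR}, \cite{DDG}. To our knowledge, none of the conjectured discs with non constant mean curvature had been proved to be a minimizer. The problem is of fourth order, and the energy does not control the area, since spheres of radius $1/c_o$ can be attached at almost no cost.

Our main tool is a calibration. If $\Sigma$ is an embedded surface whose boundary winds around the vertical cylinder over a plane domain $D$, we prove that
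\begin{equation}\label{intro}
\int_\Sigma(H+c_o)^2d\Sigma\ \geq\ \int_D\left(2c_o\phi-\sqrt{\phi^4+|\nabla\phi|^2}\right)dx-\oint_{\partial D}\phi\,ds
\end{equation}
for \emph{every} function $\phi\geq0$ on $D$ (Theorem \ref{calib}). Nothing is assumed about the genus, area or symmetry of $\Sigma$. The inequality is sharp: a graph in $\{z<0\}$ which solves \eqref{RME} and bends down to become vertical along its boundary is the unique minimizer among all these surfaces (Theorem \ref{abs}). In particular, \emph{every circle of radius $R>1/c_o$ bounds an embedded surface of least Helfrich energy, unique up to reflection, and this surface is an axially symmetric dome} (Theorem \ref{circle}).

There are two ideas behind \eqref{intro}. First, the energy of a graph is a convex functional of the horizontal part of its normal, and the right hand side of \eqref{intro} is the dual functional. Up to a sign and a boundary term, it is the hyperbolic capillary energy $\mathcal{G}$ of \cite{PP2}, evaluated on the graph $z=-1/\phi$. An inequality between $\mathcal{G}$ and the Helfrich energy of \emph{the same} surface appears in \cite{PP5}. Here the two surfaces are unrelated, which is what yields minimality. Second, an embedded surface can be replaced by a discontinuous graph made of some of its sheets, and the jumps of this graph have a favorable sign. This step combines the flux argument of Heinz (\cite{Heinz}) with a first contact argument in the spirit of \cite{MR}.

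We then let the boundary be an arbitrary space curve. For $b=0$ we prove that \emph{a dome is the unique absolute minimizer of the Euler-Helfrich energy among all embedded surfaces}, provided its energy is at most $\sqrt2$ times the least energy of a closed elastic curve (Theorem \ref{main}). This includes all spontaneous curvatures up to $1+\sqrt2$ times the threshold for spherical caps. The factor $\sqrt 2$ cannot be raised beyond $2$. Among surfaces bounded by convex plane curves, the dome is the minimizer with no such restriction. Finally, in Section 6 we show that the conjecture fails for both signs of $b$. We do not settle the case $b=0$ for larger $c_o$ and general boundaries, nor do we identify the minimizers for $b\neq0$.

\section{The Variational Problem}

We call $\Sigma\subset{\bf R}^3$ \emph{admissible} if it is a smooth, compact, connected, oriented and embedded surface with nonempty boundary. Its position vector $X$, unit normal $\nu$ and mean curvature $H$ are related by $\Delta X=2H\nu$, so that $H=-1$ on the unit sphere with its outward normal. With $K$ the Gaussian curvature and $\kappa$ the curvature of the boundary, we set
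$$\HH[\Sigma]:=\int_\Sigma(H+c_o)^2d\Sigma\,,\qquad E[\Sigma]:=a\HH[\Sigma]+b\int_\Sigma K\,d\Sigma+\oint_{\partial\Sigma}\left(\alpha\kappa^2+\beta\right)ds\,,$$
where $a,\alpha,\beta>0$ and $b\in{\bf R}$. Reversing the orientation changes the sign of $c_o$, and we assume $c_o>0$ throughout.

A critical surface for $E$ satisfies, among other conditions,
\begin{eqnarray}
\Delta H+2(H+c_o)\left(H[H-c_o]-K\right)&=&0\quad\text{on }\Sigma\,,\label{EL1}\\
a(H+c_o)+b\kappa_n&=&0\quad\text{on }\partial\Sigma\,,\label{EL2}
\end{eqnarray}
where $\kappa_n$ is the normal curvature. We will use two further facts from \cite{PP2}. Every solution of \eqref{RME} satisfies \eqref{EL1} (Proposition 4.1 there). An axially symmetric disc satisfying \eqref{EL1} either has $H\equiv-c_o$ or, after a vertical translation, satisfies \eqref{RME} (Theorem 4.1 there).

For a closed curve $C$ of length $L$, write
$$B:=\oint_C\kappa^2ds\,,\qquad m:=\frac{LB}{4\pi^2}\,.$$
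Wirtinger's inequality for the unit tangent gives $m\geq1$, with equality only for circles. The energy of $C$ satisfies
\begin{equation}\label{curve}
\alpha B+\beta L\geq4\pi\sqrt{m\alpha\beta}\,.
\end{equation}

Let $\Pi(x,z)=x\in{\bf R}^2$ be the vertical projection. Functions of $x$ will also be regarded as functions on $\Sigma$, and their gradients as horizontal vectors. The winding number $w(x)$ of $\Pi(\partial\Sigma)$ is the sum of the signs of $\nu_3$ over $\Sigma\cap\Pi^{-1}(x)$, for almost every $x$. The signed area of the projected boundary is $A:=\int w\,dx$. We say that $\Sigma$ \emph{spans} a domain $D\subset{\bf R}^2$ if $D$ is disjoint from $\Pi(\partial\Sigma)$ and $w\neq0$ on $D$. After a reflection in a horizontal plane, which preserves $\HH$, we may then assume $w\geq1$ on $D$. On a graph with upward normal,
\begin{equation}\label{graph}
\nu_3\,d\Sigma=dx\,,\qquad \nabla\cdot(\nu_1,\nu_2)=-2H\,.
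\end{equation}

A \emph{test function} on a smooth bounded domain $D$ is a function $\phi\geq0$ which is continuous on $\overline D$, locally Lipschitz in $D$, and has $\nabla\phi\in L^1(D)$. We put
$$V:=(-\nabla\phi,\phi^2)\in{\bf R}^3\,,\qquad \DD[\phi]:=\int_D\left(2c_o\phi-|V|\right)dx-\oint_{\partial D}\phi\,ds\,.$$

\section{A Calibration for the Helfrich Energy}

We begin by selecting a part of the surface which behaves like a graph. This is the only place in the proof of \eqref{intro} where embeddedness is used.

\begin{lemma}\label{select} Let $\Sigma$ be admissible and let $L$ be the length of $\partial\Sigma$.
\begin{enumerate}[(i)]
\item If $\Sigma$ spans $D$ with $w\geq1$, there is a measurable $f:\Sigma\to[0,1]$, vanishing outside $\Pi^{-1}(D)\cap\{\nu_3>0\}$, such that $\Pi$ maps the measure $f\nu_3\,d\Sigma$ to Lebesgue measure on $D$ and
\begin{equation}\label{super}
\int_\Sigma f\nu_3\left(\nu\cdot\nabla\phi-2H\phi\right)d\Sigma\leq0\qquad\text{for all }\ 0\leq\phi\in\mathcal{C}^1_c(D)\,.
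\end{equation}
\item There is a measurable $f:\Sigma\to[0,1]$, vanishing outside $\{\nu_3>0\}$, with
$$\int_\Sigma f\nu_3\,d\Sigma\geq A\,,\qquad\int_\Sigma 2Hf\nu_3\,d\Sigma\geq-L\,.$$
\end{enumerate}
\end{lemma}
{\it Proof.\:} Let $Z$ be the union of $\Pi(\partial\Sigma)$ and the critical values of $\Pi|_\Sigma$. Suppose first that $\Pi|_\Sigma$ is in general position, in the following sense. The set $Z$ consists of finitely many points and finitely many disjoint smooth arcs. Over a point of an arc, all points of $\Sigma$ are regular interior points except for one, which is either an interior fold point or a boundary point with $\nu_3\neq0$.

For $x\notin Z$, list the points $p_1,p_2,\dots$ of $\Sigma$ over $x$ from bottom to top. Put $s_0=0$ and $s_j=\sum_{i\leq j}{\rm sign}\,\nu_3(p_i)$. Call $p_j$ a \emph{record of rank $k\geq1$} if $s_j=k$ and $s_i<k$ for all $i<j$. Records have $\nu_3>0$. There is exactly one of each rank from $1$ to $\max s_j$, and $\max s_j\geq w(x)$. Since $\Sigma$ is embedded, its sheets over a component of ${\bf R}^2\setminus Z$ do not cross, so the records form smooth graphs there.

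Let $S$ be the set of records of rank one in case (i), and the set of all records in case (ii). Define
$$W(x):=\sum_{p\in S\cap\Pi^{-1}(x)}(\nu_1,\nu_2)(p)\,,\qquad H_S(x):=\sum_{p\in S\cap\Pi^{-1}(x)}H(p)\,.$$
Both are bounded and compactly supported, and $\nabla\cdot W=-2H_S$ off $Z$ by \eqref{graph}. Finite sets are removable for the divergence of a bounded field. Hence the singular part of the distribution $\nabla\cdot W$ is $(W_+-W_-)\cdot\eta\,ds$ along the arcs, where $\eta$ is the unit normal pointing to the side $+$ with more sheets.

On crossing the image of a fold, two adjacent sheets with opposite signs are inserted in the list, and the others keep their order. If the lower one has $\nu_3<0$, the partial sums decrease and return, so no record changes. If it has $\nu_3>0$, then either no record changes, or this sheet becomes a record and takes over the rank of at most one other sheet $q$. Its normal points into the wedge between the two new sheets, and therefore tends to $\eta$ at the fold. The jump $(W_+-W_-)\cdot\eta$ is thus $0$, $1$ or $1-\nu(q)\cdot\eta$. In every case it is nonnegative.

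On crossing $\Pi(\partial\Sigma)$, a single sheet is inserted, and the later partial sums are shifted by $\pm1$. If $k$ is the largest earlier partial sum, the records from this position on mark the first times that $k+1,k+2,\dots$ are reached. The shift therefore adds or removes at most one element of the set of all records. In case (ii) the jump is then at least $-1$.

Let $f$ be the indicator function of $S$. In case (i), exactly one point of $S$ lies over each $x\in D\setminus Z$, and $\nabla\cdot W\geq-2H_S$ in $D$. Testing with $\phi$ gives \eqref{super}. In case (ii), at least $w(x)$ points of $S$ lie over $x$, and testing with the constant $1$ gives $0\geq-\int2H_S\,dx-L$.

In general, the embedding of $\Sigma$ is a $\mathcal{C}^2$ limit of embeddings in general position, by Whitney's theorem on maps to the plane and transversality (\cite{GG}, \cite{BG}). Let $f$ be a weak$^*$ limit in $L^\infty(\Sigma)$ of the corresponding indicator functions. The normals, mean curvatures and area elements converge uniformly, and $A$ and $L$ converge. On each compact subset of $D$ the winding numbers are eventually equal to $w$. So all the assertions pass to the limit, and $f=0$ almost everywhere on $\{\nu_3<0\}$. We finish by setting $f=0$ where $\nu_3=0$ and, in case (i), outside $\Pi^{-1}(D)$. {\bf q.e.d.}

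\begin{theorem}\label{calib} Let $\Sigma$ be admissible and let $L$ be the length of $\partial\Sigma$.
\begin{enumerate}[(i)]
\item If $\Sigma$ spans a smooth bounded domain $D$, then $\HH[\Sigma]\geq\DD[\phi]$ for every test function $\phi$ on $D$.
\item If $2c_oA\geq L$, then $\HH[\Sigma]\geq A\left(c_o-L/(2A)\right)^2$.
\end{enumerate}
\end{theorem}
{\it Proof.\:} We use the pointwise identity
\begin{equation}\label{square}
\begin{split}(H+c_o)^2={}&(1-f)(H+c_o)^2+f(H+c_o-\phi\nu_3)^2\\&+f\nu_3\left(2c_o\phi+2H\phi-\phi^2\nu_3\right).\end{split}
\end{equation}
For (i), take $f$ from Lemma \ref{select} (i). Since $f\nu_3\,d\Sigma$ projects to Lebesgue measure, \eqref{super} extends by mollification to compactly supported Lipschitz functions. Apply it to $\chi_\epsilon\phi$, where $\chi_\epsilon=\min\{1,(d/\epsilon-1)_+\}$ and $d$ is the distance to $\partial D$. As $\int_D\phi|\nabla\chi_\epsilon|\,dx\to\oint_{\partial D}\phi\,ds$, we obtain
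$$\int_\Sigma f\nu_3\left(\nu\cdot\nabla\phi-2H\phi\right)d\Sigma\leq\oint_{\partial D}\phi\,ds\,.$$
Now integrate \eqref{square} and use $\nu\cdot\nabla\phi-\phi^2\nu_3=-\nu\cdot V$. This gives
\begin{equation}\label{rem}
\begin{split}\HH[\Sigma]-\DD[\phi]\geq\int_\Sigma\Big(&(1-f)(H+c_o)^2+f(H+c_o-\phi\nu_3)^2\\&+f\nu_3\left[\,|V|-\nu\cdot V\right]\Big)d\Sigma\,,\end{split}
\end{equation}
and the three terms on the right are nonnegative.

For (ii), take $f$ from Lemma \ref{select} (ii) and the constant $\phi=c_o-L/(2A)\in[0,c_o]$. Then \eqref{square} and $\nu_3\leq1$ give $\HH[\Sigma]\geq(2c_o\phi-\phi^2)A-\phi L=A\phi^2$. {\bf q.e.d.}
\\

The next result shows that solutions of the reduced membrane equation attain this bound.

\begin{theorem}\label{abs} Let $D$ be a smooth bounded domain. Let $M$ be an admissible surface which is the graph of a negative function $u\in\mathcal{C}(\overline D)\cap\mathcal{C}^\infty(D)$, with upward normal. Suppose that $M$ satisfies \eqref{RME} and that, along $\partial M$, $\nu$ is the outer unit normal of $D$. Then every admissible surface $\Sigma$ spanning $D$ satisfies
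$$\HH[\Sigma]\geq\HH[M]=\DD[-1/u]\,.$$
Equality holds only if $\Sigma=M$, up to a vertical translation and a reflection in a horizontal plane.
\end{theorem}
{\it Proof.\:} The function $\phi=-1/u$ is a test function, since $M$ has finite area. On $M$ we have $\nu=V/|V|$ and $H+c_o=\phi\nu_3$. With $W=(\nu_1,\nu_2)$, equation \eqref{graph} gives
$$\nabla\cdot(\phi W)=-\frac{|\nabla\phi|^2}{|V|}+2c_o\phi-2\phi^2\nu_3=2c_o\phi-|V|-\phi^2\nu_3\,.$$
Integrating over $D$, we get $\DD[\phi]=\int_D\phi^2\nu_3\,dx=\HH[M]>0$. The inequality now follows from Theorem \ref{calib}.

Assume that equality holds, with $w\geq1$ on $D$. Then the integrand in \eqref{rem} vanishes almost everywhere. So, at almost every point where $H+c_o\neq0$, we have $f=1$, the point lies over $D$, and
\begin{equation}\label{eqcase}
\nu=V/|V|\,,\qquad H+c_o=\phi^3/|V|>0\,.
\end{equation}
In particular, $H+c_o\geq0$ on all of $\Sigma$. The set $U$ of points over $D$ at which $H+c_o\neq0$ is nonempty and open, and it contains no boundary points. By continuity, \eqref{eqcase} holds throughout $U$, which shows that $U$ is also closed in $\Sigma\cap\Pi^{-1}(D)$. Moreover, $z-u$ is locally constant on $U$. Hence a component of $U$ is a vertical translate of the whole graph over $D$, and after a translation $M\subset\Sigma$.

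The function $H+c_o$ is positive in the interior of $M$, vanishes on $\partial M$, and solves \eqref{EL1}, which we regard as a linear second order equation for it. By Hopf's boundary lemma, its outer conormal derivative on $\partial M$ is negative. Since $H+c_o\geq0$ on $\Sigma$, no point of $\partial M$ can be interior to $\Sigma$. Thus $M$ is open and closed in $\Sigma$, and $\Sigma=M$. {\bf q.e.d.}

\section{Axially Symmetric Minimizers}

On an axially symmetric graph write $\rho=|x|$ and $\nu=(\sin\theta\,x/\rho,\cos\theta)$. With primes denoting derivatives in $\rho$, put
$$h:=-H=\frac{(\rho\sin\theta)'}{2\rho}\,,\qquad k:=\frac{\sin\theta}{\rho}\,.$$
The curvature of the profile curve is $(\sin\theta)'=2h-k$. If the height is $z=-1/\psi(\rho)$, then \eqref{RME} becomes
\begin{equation}\label{ode}
h=c_o-\psi\cos\theta\,,\qquad\psi'=-\psi^2\tan\theta\,,\qquad\theta(0)=0\,,\quad\psi(0)=\psi_o\,.
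\end{equation}
The solutions of this system were studied in \cite{LPP}. We prove the properties that we need.

\begin{prop}\label{dome} For every $R>1/c_o$ there is $\psi_o\in(0,c_o)$ such that $\theta$ increases from $0$ to $\pi/2$ on $[0,R]$, and the solution of \eqref{ode} generates a surface $M_R$ satisfying the hypotheses of Theorem \ref{abs} over the disc of radius $R$. Moreover, $\psi$ is decreasing and
\begin{equation}\label{psiR}
\psi(R)\geq\psi_o\exp(-\psi_o/c_o)\,.
\end{equation}
\end{prop}
{\it Proof.\:} Write \eqref{ode} as
$$\sin\theta(\rho)=\frac2\rho\int_0^\rho(c_o-\psi\cos\theta)\,t\,dt\,,\qquad\psi(\rho)=\psi_o-\int_0^\rho\psi^2\tan\theta\,dt\,.$$
For small $\rho$ this is a contraction, uniformly in $\psi_o\in[0,c_o]$. So there is a unique solution, depending continuously on $\psi_o$. For $\psi_o>0$ the graph is $\mathcal{C}^2$ at the axis, hence smooth by elliptic regularity. Differentiating, we find
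\begin{equation}\label{hk}
h'=\psi\tan\theta\,(c_o+h-k)\,,\qquad\left(\rho^2[h-k]\right)'=\rho^2h'\,,\qquad\rho k'=2(h-k)\,.
\end{equation}
Let $0<\psi_o<c_o$. At the axis $h=k=c_o-\psi_o>0$. By \eqref{hk}, the inequalities $\theta>0$, $h'>0$ and $h>k$ hold for small $\rho>0$ and persist as long as $\theta<\pi/2$. The curvature of the profile is then at least $c_o-\psi_o$. Therefore $\theta$ reaches $\pi/2$ after a finite arc length, at some radius $R(\psi_o)$. In particular $z$ stays finite and $\psi$ stays positive.

In the arc length parameter the system is regular at $\theta=\pi/2$, and $\theta$ crosses this value transversally. So the surface is smooth up to its boundary, and $R(\psi_o)$ is continuous on $[0,c_o)$. For $\psi_o=0$ we have $\sin\theta=c_o\rho$, whence $R(0)=1/c_o$. For $\psi_o=c_o$ we have $\theta\equiv0$, whence $R(\psi_o)\to\infty$ as $\psi_o\to c_o$. Thus every $R>1/c_o$ occurs.

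Finally, \eqref{hk} gives $h'\geq c_o\psi\tan\theta=-c_o(\log\psi)'$. Since $h(R)-h(0)=\psi_o$, integration yields \eqref{psiR}. {\bf q.e.d.}
\\

We call $M_R$ the \emph{dome} of radius $R$. Its boundary is a circle and a geodesic. By Theorem \ref{abs} it is uniquely determined by $R$, and by rescaling its energy depends only on $c_oR$. We may therefore define
$$J(c_oR):=\HH[M_R]\quad\text{if }c_oR>1\,,\qquad J(c_oR):=0\quad\text{if }0<c_oR\leq1\,.$$
A surface bounded by a horizontal circle spans the corresponding disc, so we have proved the following result.

\begin{theorem}\label{circle} The minimum of $\HH$ among all admissible surfaces bounded by a circle of radius $R$ is $J(c_oR)$. If $c_oR\leq1$, it is attained by spherical caps. If $c_oR>1$, it is attained only by surfaces congruent to $M_R$.
\end{theorem}

To let the boundary vary, we need two estimates on the domes.

\begin{lemma}\label{J} The function $J$ is convex and, for $\xi\geq1$,
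$$\pi(\xi-1)^2\leq J(\xi)\leq\frac{3\pi}{2}(\xi-1)^2\,.$$
\end{lemma}
{\it Proof.\:} Take $R=1$ and $c_o=\xi$. By Theorems \ref{calib} and \ref{abs}, $J(\xi)$ is the maximum of $\DD[\phi]$ over all test functions on the unit disc (for $\xi\leq1$ it is attained at $\phi=0$). Each $\DD[\phi]$ is affine in $\xi$, so $J$ is convex. The constant $\phi=\xi-1$ gives the lower bound.

For the upper bound put $y=\xi-1$ and $\tau=\sqrt{1-\rho^2}$. If $y\leq4$, consider the graph with
$$\sin\theta=\rho\left(1-\frac{y\tau^2}{1+\tau}\right),\qquad\rho<1\,.$$
It satisfies $|\sin\theta|\leq\rho$, so $\cos\theta\geq\tau$, and a computation gives $H+c_o=3y\tau/2$. Its energy is therefore at most $\frac{9\pi}{2}y^2\int_0^1\tau\rho\,d\rho=\frac{3\pi}{2}y^2$. Apply Theorem \ref{circle} to the part $\rho\leq r$ and let $r\to1$. If $y\geq4$, use instead the spherical cap $\sin\theta=3\rho/5$, whose energy is $\frac{10\pi}{9}(y+\frac25)^2<\frac{3\pi}{2}y^2$. {\bf q.e.d.}

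\begin{lemma}\label{pq} For the dome $M_R$, define
$$g:=2c_o\psi-\sqrt{\psi^4+(\psi')^2}\,,\qquad p:=g(0)\,,\qquad q:=\psi(R)+\int_0^R(p-g)\,d\rho\,.$$
Then $p>0$, $g\leq p$ and $q\leq2pR/3$.
\end{lemma}
{\it Proof.\:} Since $0<\psi\leq\psi_o<c_o$, we have $g\leq2c_o\psi-\psi^2\leq\psi_o(2c_o-\psi_o)=p$, and $p>0$. From \eqref{ode} we get $(2c_o\psi-\psi^2\cos\theta)'=k\psi'$, and hence
$$\left(\rho\left[2c_o\psi-\psi^2\cos\theta\right]\right)'=2c_o\psi-\frac{\psi^2}{\cos\theta}=g\,.$$
Thus $q=pR-(2c_oR-1)\psi(R)\leq pR-c_oR\,\psi(R)$. By \eqref{psiR} and $e^{1-t}\geq2-t$, we have $c_o\psi(R)\geq p/e>p/3$. {\bf q.e.d.}

\section{Minimizers with Elastic Boundary}

We now allow the boundary to be a space curve. Gage's inequality \cite{Gage} states that a closed convex plane curve encloses an area $A\geq\pi L/B$. The following lemma, proved by Hurwitz's method of Fourier series, implies the same bound for a projection of any space curve with $m\leq2$.

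\begin{lemma}\label{fourier} Let $C$ be an oriented closed curve in ${\bf R}^3$ with $m\leq2$. After a rotation, the signed area of $\Pi(C)$ satisfies
$$A\geq\frac{3-m}{2}\,\frac{L^2}{4\pi}\,,$$
and, if $m\leq27/20$, the curve $\Pi(C)$ is regular and simple.
\end{lemma}
{\it Proof.\:} Rescale so that $L=2\pi$ and expand the unit tangent as $T=\sum_{j\geq1}T_j$, where $T_j=u_j\cos js+v_j\sin js$. Shifting $s$, we may assume $u_1\perp v_1$ and $|u_1|\geq|v_1|$. Put
$$\eta_j=\frac{|u_j|^2+|v_j|^2}{2}\,,\quad\delta=\frac{|u_1|^2-|v_1|^2}{2}\,,\quad\bar\eta=\sum_{j\geq3}\eta_j\,,\quad\bar\mu=\sum_{j\geq3}(j^2-1)\eta_j\,.$$
Parseval's identity gives $\sum\eta_j=1$ and $\mu:=m-1=3\eta_2+\bar\mu\leq1$. Note also that $\bar\eta\leq\bar\mu/8$.

The coefficient of $\cos2s$ in $|T|^2\equiv1$ vanishes, so
$$\delta=-\sum_{j\geq1}(u_j\cdot u_{j+2}+v_j\cdot v_{j+2})\leq2\sum_{j\geq1}\sqrt{\eta_j\eta_{j+2}}\,.$$
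By the Cauchy-Schwarz inequality,
\begin{equation}\label{delta}
\delta^2\leq4\bar\mu\sum_{j\geq1}\frac{\eta_j}{(j+2)^2-1}\leq\bar\mu\left(\frac{\eta_1}{2}+\frac{4\eta_2}{15}+\frac{\bar\eta}{6}\right).
\end{equation}
The last bracket is at most $2\eta_1/3-\bar\mu/9$. Indeed, this is equivalent to $\frac{13}{5}\eta_2+2\bar\eta+\frac23\bar\mu\leq1$, whose left hand side is at most $11\mu/12$. Since $\eta_1\geq2/3$, we conclude that
$$|u_1||v_1|=\sqrt{\eta_1^2-\delta^2}\geq\eta_1-\bar\mu/3>0\,.$$
Rotate so that $u_1\times v_1$ points upward. Then $A$ is the vertical component of $\frac12\oint C\times T\,ds=\pi\sum u_j\times v_j/j$, and
$$\frac A\pi\geq\eta_1-\frac{\bar\mu}{3}-\frac{\eta_2}{2}-\frac{\bar\eta}{3}=1-\frac{3\eta_2}{2}-\frac{4\bar\eta}{3}-\frac{\bar\mu}{3}\geq1-\frac\mu2\,.$$
This is the first statement.

For $0<\sigma<\pi$ we have $C(s+\sigma)-C(s-\sigma)=\sum 2j^{-1}\sin(j\sigma)\,T_j(s)$. Here $|\sin j\sigma|\leq j\sin\sigma$, the vector $T_1$ is horizontal with $|T_1|\geq|v_1|$, and $|T_j|\leq\sqrt{2\eta_j}$. Hence $\Pi(C)$ is regular and simple as soon as $|v_1|>\sum_{j\geq2}\sqrt{2\eta_j}$. Since $\sum_{j\geq2}(j^2-1)^{-1}=3/4$, this sum is at most $\sqrt{3\mu/2}$. On the other hand, \eqref{delta} gives $\delta^2\leq\bar\mu/2$, so
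$$|v_1|^2=\eta_1-\delta\geq1-\frac{\mu-\bar\mu}{3}-\frac{\bar\mu}{8}-\sqrt{\frac{\bar\mu}{2}}\geq1-\frac\mu8-\sqrt{\frac\mu2}\,,$$
because the middle expression decreases in $\bar\mu\in[0,\mu]$. For $\mu\leq7/20$, the last quantity exceeds $0.53$, while $3\mu/2\leq0.525$. {\bf q.e.d.}
\\

We can now bound the energy of the surface in terms of the bending energy of its boundary alone. Equality holds for the domes.

\begin{theorem}\label{isop} Let $\Sigma$ be an admissible surface bounded by a single curve, which either satisfies $m\leq2$ or is a convex plane curve. Then
$$\HH[\Sigma]\geq J(c_oR)\,,\qquad\text{where }\ R:=2\pi\Big/\oint_{\partial\Sigma}\kappa^2ds\,.$$
\end{theorem}
{\it Proof.\:} We may assume $c_oR>1$. Note that $L=2\pi mR$. If $m\leq2$, Lemma \ref{fourier} gives, after a rotation,
\begin{equation}\label{area}
A\geq\tfrac12m^2(3-m)\,\pi R^2\,.
\end{equation}

Suppose first that $m\geq27/20$. We claim that $A\geq3\pi R^2/2$ and $L/(2A)\leq1/R$. For $m\leq2$ this follows from \eqref{area}, since $m^2(3-m)>3$ and $m(3-m)\geq2$ on $[27/20,2]$. For a convex plane curve with $m>2$, it follows from Gage's inequality, which reads $A\geq m\pi R^2$. Theorem \ref{calib} (ii) and Lemma \ref{J} then give
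$$\HH[\Sigma]\geq\frac{3\pi}{2}(c_oR-1)^2\geq J(c_oR)\,.$$

Suppose now that $\mu=m-1\leq7/20$. Then $\Sigma$ spans a smooth Jordan domain $D$ of area $A$ and perimeter at most $L$. We use the method of interior parallels, \cite{PW}. Let $d$ be the distance to $\partial D$ and $\ell(t)$ the length of $\{d=t\}\subset D$. For a simply connected domain, $\ell(t)\leq|\partial D|-2\pi t$ for almost every $t$ smaller than the inradius (\cite{Nagy}, \cite{Hartman}). Since $L\geq2\pi R$, it follows that $\ell(t)\leq L-2\pi t$ for almost every $t\in(0,R)$.

Let $\psi$ be the function defining $M_R$, and take the test function $\phi=\psi(\max\{R-d,0\})$. With the notation of Lemma \ref{pq}, the coarea formula and $g\leq p$ yield
$$\DD[\phi]\geq pA-\int_0^R\left[p-g(R-t)\right](L-2\pi t)\,dt-L\psi(R)\,.$$
If $A$ and $L$ are replaced by $\pi R^2$ and $2\pi R$, the right hand side becomes the value of $\DD[\psi]$ on the disc of radius $R$, which is $J(c_oR)$. Subtracting, and using \eqref{area}, we get
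$$\DD[\phi]-J(c_oR)\geq p(A-\pi R^2)-q(L-2\pi R)\geq\pi R\mu\left(\frac{3-\mu^2}{2}\,pR-2q\right).$$
This is nonnegative, because $\mu^2<1/3$ and $q\leq2pR/3$. The result follows from Theorem \ref{calib} (i). {\bf q.e.d.}

\begin{theorem}\label{main} Let $b=0$ and $c_o^2>\beta/\alpha$. The function
$$F(R):=aJ(c_oR)+2\pi\left(\frac\alpha R+\beta R\right)$$
attains its minimum $E_*$ at a unique radius $R_*$, and $1/c_o<R_*<\sqrt{\alpha/\beta}$. Moreover, up to rigid motions:
\begin{enumerate}[(i)]
\item The dome $M_{R_*}$ is the unique minimizer of $E$ among admissible surfaces bounded by a single curve which satisfies $m\leq2$ or is a convex plane curve.
\item If $E_*\leq4\sqrt2\,\pi\sqrt{\alpha\beta}$, then $M_{R_*}$ is the unique minimizer of $E$ among all admissible surfaces, of any genus and with any number of boundary components. This is the case for every $a>0$ when
$$c_o\leq(1+\sqrt2)\sqrt{\beta/\alpha}\,.$$
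\end{enumerate}
\end{theorem}
{\it Proof.\:} By Lemma \ref{J}, $F$ is strictly convex and tends to infinity at both ends of $(0,\infty)$. The same lemma shows that $J'(1)=0$ and that $J$ has positive one-sided derivatives on $(1,\infty)$. Since $\alpha/R+\beta R$ has negative derivative at $1/c_o$ and zero derivative at $\sqrt{\alpha/\beta}$, the minimum point lies strictly between these radii. Clearly $E[M_{R_*}]=E_*$.

For a surface as in (i), put $R=2\pi/B$. Theorem \ref{isop} gives
$$E[\Sigma]\geq aJ(c_oR)+\frac{2\pi\alpha}{R}+2\pi\beta mR\geq F(R)\geq E_*\,.$$
Equality forces $m=1$ and $R=R_*$. The boundary is then a circle of radius $R_*$, and $\Sigma$ is congruent to $M_{R_*}$ by Theorem \ref{circle}.

Any other admissible surface has at least two boundary components, or one with $m>2$. In both cases \eqref{curve} gives $E[\Sigma]>4\sqrt2\,\pi\sqrt{\alpha\beta}$, which proves the first part of (ii). For the last statement, note that $E_*\leq F(1/c_o)=2\pi(\alpha c_o+\beta/c_o)$ and that $t+1/t\leq2\sqrt2$ for $1\leq t\leq1+\sqrt2$. {\bf q.e.d.}

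\begin{remark}\normalfont Some restriction is necessary in (ii). Thin planar annuli around a circle of radius $\sqrt{\alpha/\beta}$ have energy tending to $8\pi\sqrt{\alpha\beta}$, while $E_*\to\infty$ as $c_o\to\infty$. So the constant $4\sqrt2\,\pi$ cannot be replaced by one larger than $8\pi$.

The examples with $b=0$ in \cite{PP2} have $a=\alpha=\beta=1$ and $c_o=1.1$, $2$ and $5$. Part (ii) settles the first two. For $c_o=5$ we only obtain part (i).
\end{remark}

\section{Nonzero Saddle-Splay Modulus}

We end by showing that the situation is different when $b\neq0$. For $b>0$, a shallow cap can lower its energy by inflating and curling its rim.

\begin{prop}\label{bpos} Let $b>0$ and let $\Sigma$ be an axially symmetric graph over a disc of radius $r$, where
$$c_o^2r^2<\frac{6b(a+b)}{(3a+b)^2}\,.$$
Then there is an embedded axially symmetric disc with the same boundary and smaller energy $E$.
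\end{prop}
{\it Proof.\:} After a reflection, the normal of $\Sigma$ points upward. Let $\theta_1$ be the value of $\theta$ on the boundary. By \eqref{graph}, $\int_\Sigma(H+c_o)\nu_3\,d\Sigma=\pi r(c_or-\sin\theta_1)$. Also $\int_\Sigma\nu_3^2\,d\Sigma\leq\pi r^2$ and $\int_\Sigma K\,d\Sigma=2\pi(1-\cos\theta_1)\geq\pi\sin^2\theta_1$. Hence
\begin{equation}\label{low}
a\HH[\Sigma]+b\int_\Sigma K\,d\Sigma\geq\pi a(c_or-\sin\theta_1)^2+\pi b\sin^2\theta_1\geq\frac{\pi ab}{a+b}\,c_o^2r^2\,.
\end{equation}

Define $\xi>1$ by $\xi(\xi-1)=c_o^2r^2$, and put $R=\xi/c_o$. Continue the profile of $M_R$ past its boundary by the nodoid with $H=-c_o$ given, in the arc length parameter $\sigma$, by
$$\rho\sin\theta=c_o(\rho^2-r^2)\,,\quad\theta_\sigma=c_o\left(1+\frac{r^2}{\rho^2}\right),\quad z_\sigma=-\sin\theta\,,\quad\frac\pi2\leq\theta\leq2\pi\,.$$
The junction is $\mathcal{C}^2$, since $H=-c_o$ on $\partial M_R$. The resulting disc is bounded by a circle of radius $r$ and has total curvature $2\pi\int_0^{2\pi}\sin\theta\,d\theta=0$.

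We check that it is embedded. For $\pi/2<\theta<\pi$ we have $\rho>r$ and $\theta_\sigma<2c_o$, so the nodoid descends by an amount $\Delta>1/(2c_o)$. For $\pi<\theta<2\pi$ we have $\rho<r$ and $\theta_\sigma>2c_o$, so it rises by less than $1/c_o<2\Delta$. This second arc thus stays at height less than $\Delta$ above $\partial M_R$. On the dome $h\leq c_o$, so $\rho\sin\theta-c_o\rho^2$ decreases to $-c_or^2$. The dome is therefore at least as steep over $r\leq\rho\leq R$ as the first arc, and over $\rho\leq r$ it lies at height at least $\Delta$ above $\partial M_R$. Hence the profile is simple.

By Lemma \ref{J}, the surface energy of this disc is at most $\frac{3\pi}{2}a(\xi-1)^2$. This is smaller than the right hand side of \eqref{low} exactly when $\xi<3(a+b)/(3a+b)$, which is equivalent to the hypothesis. Smoothing the junction completes the proof. {\bf q.e.d.}

\begin{remark}\normalfont Take $a=b=\alpha=\beta=1$. The construction gives $E<12.76$ for $c_o=0.5$, $r=0.94$, and $E<13.81$ for $c_o=1$, $r=0.8$. The conjectured minimizers of \cite{PP2} for these parameters have energies $12.9$ and $13.9$.
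\end{remark}

For $b<0$, the energy of a convex cap can be lowered by budding. We call a surface \emph{convex} if it lies on the boundary of a convex body and $\nu$ points outward.

\begin{prop}\label{bneg} If $b<0$, no convex axially symmetric disc minimizes $E$ among embedded discs.
\end{prop}
{\it Proof.\:} A minimizer is critical, so it is a spherical cap with $H\equiv-c_o$ or it satisfies \eqref{RME}. If $\kappa_n=0$ on the boundary circle, then $\nu_3=\pm1$ there and, by \eqref{EL2}, $H+c_o=0$. This is incompatible with both alternatives. By convexity $\kappa_n<0$, and \eqref{EL2} shows that $H+c_o<0$ near the boundary. Lemma A below now provides an embedded disc with smaller $\HH$ which agrees with the given one near the boundary. By the Gauss-Bonnet Theorem, the other terms of $E$ are unchanged. {\bf q.e.d.}

\section*{Appendix A. Attaching a Bud}

The following is a version of the neck condition of membrane physics, \cite{FMRWZ}. We include a proof in the form needed above.

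\begin{lemmaA} Let $\Sigma$ be an admissible surface satisfying \eqref{EL1}. Suppose that $P$ is an interior point with $H(P)+c_o<0$, and that $(X-P)\cdot\nu(P)\leq0$ on $\Sigma$. Then there is an admissible surface with smaller $\HH$ which is diffeomorphic to $\Sigma$ and agrees with it near the boundary.
\end{lemmaA}
{\it Proof.\:} Take $P=0$ and $\nu(P)=(0,0,1)$. Near the origin, $\Sigma$ is the graph of a function $u_1\leq0$, and the sphere of radius $1/c_o$ centered at $(0,0,1/c_o)$ is the graph of a function $u_2\geq0$. Both are $O(\rho^2)$. Let $\zeta=-\chi\log\rho\geq0$, where $\chi$ is a cutoff function with small support, equal to $1$ near the origin. For small $\epsilon>0$ put $\delta=\epsilon^{3/5}$ and $z_\epsilon=\epsilon\log(2/\epsilon)$.

Raise the sphere by $2z_\epsilon$ and, for $\rho\geq2\delta$, replace the two graphs by $u_1+\epsilon\zeta$ and $u_2+2z_\epsilon-\epsilon\zeta$. For $\rho\leq\delta$, use the catenoid $z=z_\epsilon\pm\epsilon\,{\rm arccosh}(\rho/\epsilon)$. On $\delta\leq\rho\leq2\delta$ its ends differ from the two new graphs by functions whose derivatives of order $j\leq2$ are $O(\delta^{2-j})$, and we interpolate with a cutoff. The two halves of the resulting surface lie on opposite sides of the plane $z=z_\epsilon$, so it is embedded.

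The neck, including the interpolation regions, has bounded mean curvature and area $O(\delta^2)$. It therefore contributes $o(\epsilon)$ to $\HH$. Outside the neck, $\Delta\zeta$ is bounded and $\nabla u_i=O(\rho)$. The mean curvature and the area element thus change by $\epsilon$ times a bounded function, plus $O(\epsilon^2\rho^{-2}+\epsilon^3\rho^{-4})$. It follows that the sphere contributes $o(\epsilon)$, and that the total energy is
$$\HH[\Sigma]+\epsilon\int_{\rho>0}\Lambda[\zeta]\,dx+o(\epsilon)\,.$$
Here $\Lambda$ is the linearization of the energy density at $u_1$, which satisfies
$$\Lambda[v]=(H+c_o)\Delta v+O\left(\rho^2|D^2v|+\rho|\nabla v|\right),$$
with $\Delta$ the Laplacian of the plane.

Let $\zeta_t$ be a smooth function equal to $\zeta$ for $\rho\geq t$, whose derivatives of order $j=1,2$ are $O(t^{-j})$ for $\rho<t$. By \eqref{EL1}, $\int\Lambda[\zeta_t]\,dx=0$. As $t\to0$, the integral over $\rho<t$ tends to $-2\pi(H(P)+c_o)$. Consequently,
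$$\int_{\rho>0}\Lambda[\zeta]\,dx=2\pi(H(P)+c_o)<0\,,$$
and the energy decreases for small $\epsilon$. {\bf q.e.d.}

\end{document}
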